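# The Positivity Set of a Holonomic Sequence Has a Logarithmic Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence is holonomic if it satisfies a linear recurrence with polynomial coefficients. For constant coefficients, Bell and Gerhold showed that the indices of the positive terms have a natural density. We settle the general case. The positivity set of every real holonomic sequence has a logarithmic density, and the proportion of positive terms among the first $N$ is asymptotically a quasi-periodic function of $\log N$. The natural density need not exist, but it does for the coefficients of a $G$-function. For algebraic series we compute it to any precision and decide whether it equals zero or one.

Finally, we show that every prime race in a Galois extension of global function fields has a natural density, ties included, with no hypothesis on the zeros of the $L$-functions.

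## 1. Introduction

A sequence $\langle u_n\rangle$ is *holonomic*, or P-recursive, if for all large $n$ it obeys a relation
$$u_{n+r}=a_{r-1}(n)u_{n+r-1}+\cdots+a_0(n)u_n, \tag{1.1}$$
where $a_0,\dots,a_{r-1}$ are rational functions and $a_0\neq0$. When the $a_i$ are constants, we speak of a linear recurrence sequence (LRS).

Holonomic sequences are the Taylor coefficients of solutions of linear differential equations with polynomial coefficients [Sta80]. They include binomial sums, values of the classical orthogonal polynomials, and the counting sequences of unambiguous context-free languages. They are also computed by loops whose linear update depends on the loop counter. An inequality between two of them is a statement about the sign of their difference, which is again holonomic.

The zero set $\{n:u_n=0\}$ is understood up to a set of density zero. It consists of finitely many arithmetic progressions and such a set [Béz89, Met00]. Under further hypotheses the exceptional set is finite [BBY12], as it is for LRS.

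Much less is known about the *positivity set* $\{n:u_n>0\}$. There are methods that prove positivity for recurrences of low order [KP10, Hag26] or with a unique dominant root [Li26]. In order two, Hagihara and Kawamura [HK25], completing work of Neumann, Ouaknine and Worrell [NOW21], determined the periodic sign patterns that can eventually occur. These results do not say how often each sign appears when there is no periodic pattern.

For LRS that question has an answer. Write $d_N(S)=|S\cap\{1,\dots,N\}|/N$, and call the limit of $d_N(S)$ the *natural density* of $S$. Bell and Gerhold [BG07] proved that the positivity set of a real LRS has a natural density, and Kelmendi [Kel23] showed how to compute it. To our knowledge, no corresponding theorem was available for holonomic sequences. Two examples show what changes.

**Example 1.1.** The Laguerre values $u_n=L_n(1)$ satisfy $(n+1)u_{n+1}=2nu_n-nu_{n-1}$. By Fejér's formula, $n^{1/4}u_n$ is a positive multiple of $\cos(2\sqrt n-\pi/4)$, up to $o(1)$. The runs of equal signs grow without bound, and the positivity set has natural density $1/2$.

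**Example 1.2.** Let $u_0=u_1=1$ and
$$u_{n+2}=(2n+3)u_{n+1}-(n^2+2n+2)u_n .$$
Then $u_n$ is the real part of $\prod_{k=1}^n(k+\mathbf i)=\Gamma(n+1+\mathbf i)/\Gamma(1+\mathbf i)$. Hence $u_n/n!=c\cos(\log n+c')+o(1)$ for some constants $c>0$ and $c'$. The proportion of positive terms oscillates between
$$\frac1{1+e^{\pi}}=0.041\ldots\qquad\text{and}\qquad\frac1{1+e^{-\pi}}=0.958\ldots,$$
so there is no natural density.

The second example does have a *logarithmic density*, defined for a set $S$ as
$$\lim_{N\to\infty}\frac1{\log N}\sum_{n\in S,\ 1\le n\le N}\frac1n .$$
Our main theorem says that this is always so.

**Theorem 1.3.** *The positivity set $S$ of every real holonomic sequence has a logarithmic density. More precisely, there is a quasi-periodic function $\Phi$ such that*
$$d_N(S)=\Phi(\log N)+o(1),$$
*and the logarithmic density is the mean value of $\Phi$. Either $\Phi$ is identically zero or it is bounded away from zero.*

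In particular, a positivity set of positive upper density has positive lower density. The logarithmic density also exists for any semialgebraic condition on finitely many holonomic sequences (Corollary 5.4).

We follow the plan of [BG07]: pass to residue classes, regard the dominant terms as a function on a torus, and discard the indices where that function is small. Two steps need new arguments.

First, the dominant terms may cancel on a residue class. For an LRS one subtracts them and argues by induction on the number of roots. Here the leading terms need not solve the recurrence, so that induction is unavailable. We instead show that one splitting into residue classes removes all such cancellation.

Second, phases such as $\log n$ are not equidistributed. The empirical measures have a whole family of limits, and the zero set of the dominant part must be negligible for each of them.

The oscillation in Example 1.2 disappears under an arithmetic condition.

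**Theorem 1.4.** *If $\sum u_nz^n$ is a $G$-function with real coefficients, then the positivity set of $\langle u_n\rangle$ has a natural density. This applies to every holonomic sequence of integers with $|u_n|\le C^{n+1}$ for some $C$.*

For algebraic series, the algorithmic results of [Kel23] carry over.

**Theorem 1.5.** *Given an algebraic power series with rational coefficients and a rational $\epsilon>0$, one can compute the density of its positivity set to within $\epsilon$. One can also decide whether this density is $0$, and whether it is $1$.*

We do not obtain an algorithm for all holonomic sequences. Remark 6.2 explains the obstacle.

Our last result concerns Chebyshev's bias. Rubinstein and Sarnak [RS94] proved that prime number races have logarithmic densities, assuming the generalised Riemann hypothesis and the linear independence of the zeros. Over function fields the first assumption is a theorem, but the second can fail [Cha08], and races can be tied along entire residue classes [BJL+26]. Devin [Dev20] and Bailleul [Bai22] gave sufficient conditions for the densities to exist without linear independence. We show that no condition is needed.

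Let $L/K$ be a finite Galois extension of global function fields, with group $G$. For a class function $t\colon G\to\mathbb Q$, put
$$\pi_t(n)=\sum_{\deg\mathfrak p=n}t(\mathrm{Frob}_{\mathfrak p}),\qquad \Pi_t(n)=\sum_{m\le n}\pi_t(m),$$
where $\mathfrak p$ runs over the primes of $K$ unramified in $L$.

**Theorem 1.6.** *For all such class functions $t_1,\dots,t_k$ and all $s_1,\dots,s_k\in\{-1,0,1\}$, the set*
$$\{n:\operatorname{sgn}\pi_{t_i}(n)=s_i\text{ for all }i\}$$
*has a natural density. The same holds with $\Pi$ in place of $\pi$.*

Take the $t_i$ to be differences of the functions $\mathbb 1_C/|C|$, for conjugacy classes $C$. Then every outcome of every race, with or without ties, has a density. The analogous problem for number fields is not addressed here.

Section 2 fixes the terminology, and Section 3 derives the asymptotic information that we need. Section 4 splits a holonomic sequence into well-behaved subsequences. Theorem 1.3 is proved in Section 5, Theorems 1.4 and 1.5 in Section 6, and Theorem 1.6 in Section 7.

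## 2. Sequences, Phases and Densities

We allow complex coefficients in (1.1), and identify solutions that agree for all large $n$. The solutions then form a complex vector space of dimension $r$. Holonomic sequences are closed under shifts, sums and termwise products [Sta80], and so are LRS.

A set is **null** if its natural density is zero. Write $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\mu$ be the Haar probability measure on any power of $\mathbb T$. A function is **quasi-periodic** if it has the form $t\mapsto\Psi(\gamma_1t,\dots,\gamma_kt)$, with real $\gamma_i$ and $\Psi$ continuous on $\mathbb T^k$. If the $\gamma_i$ are linearly independent over $\mathbb Q$, its mean value is $\int\Psi\,d\mu$, by the Kronecker–Weyl theorem.

A **phase** is a function
$$\varphi(x)=\theta x+\sum_{h=1}^{p-1}\beta_hx^{h/p}+\gamma\log x$$
with real coefficients, for some $p\ge1$. Its **direction** is $e^{\mathbf i\theta}$. Two phases are **equivalent** if their difference lies in $2\pi\mathbb Z\,x$. A phase is **slow** if it is equivalent to $\gamma\log x$ for some $\gamma$, possibly zero.

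A real sequence $\langle v_n\rangle$ is **regular** if
$$v_n=M_n\Big(\sum_{j=1}^s\kappa_je^{\mathbf i\varphi_j(n)}+o(1)\Big), \tag{2.1}$$
where:

- $M_n>0$ for large $n$, $s\ge1$, and the $\kappa_j$ are non-zero complex numbers;
- the phases $\varphi_j$ are pairwise inequivalent;
- their directions generate a torsion-free group.

It is **linearly regular** if, in addition, each $\varphi_j(x)$ equals $\theta_jx$. A linearly regular sequence stays linearly regular on every arithmetic progression, because distinct elements of a torsion-free abelian group have distinct powers.

We use the following fact repeatedly. If $H$ is a finitely generated abelian group and $P$ is a multiple of the order of its torsion subgroup, then $H^P$ is torsion-free.

Conditions on several signs reduce to conditions on one.

**Lemma 2.1.** *Let $u^1,\dots,u^k$ be real sequences and $s_1,\dots,s_k\in\{-1,0,1\}$. The indicator of $\{n:\operatorname{sgn}u^i_n=s_i\text{ for all }i\}$ is a rational linear combination of indicators of positivity sets of sequences $\pm\prod_i(u^i_n)^{m_i}$, with $m_i\in\{0,1,2\}$.*

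*Proof.* The indicators of $\pm a>0$ are $(\operatorname{sgn}a^2\pm\operatorname{sgn}a)/2$, and that of $a=0$ is $1-\operatorname{sgn}a^2$. Multiply these out, using that $\operatorname{sgn}$ is multiplicative. Then write $\operatorname{sgn}b=\mathbb 1_{b>0}-\mathbb 1_{-b>0}$. ∎

## 3. An Asymptotic Basis

The result of this section is a weak form of the asymptotic theory of Birkhoff and Trjitzinsky [BT33]; see also [Imm84]. We deduce it from the formal theory by Levinson's method [BL87], so that only an algebraic statement has to be quoted.

Let $\mathbb K=\bigcup_p\mathbb C((x^{-1/p}))$ be the field of formal Puiseux series at infinity. The shift $x\mapsto x+1$ acts on $\mathbb K$ and on $\mathbb K[\log x]$. An **exponent** is a function
$$Q(x)=\lambda x\log x+\sum_{h=1}^pq_hx^{h/p}+\alpha\log x,\qquad\lambda\in\tfrac1p\mathbb Z,\quad q_h,\alpha\in\mathbb C .$$
Its imaginary part is a phase, whose direction we call the direction of $Q$. The function
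$$b_Q(x)=\exp\big(Q(x+1)-Q(x)\big)$$
is a convergent Puiseux series with leading term $e^{\lambda+q_p}x^\lambda$. So the direction of $Q$ is $c/|c|$, where $c$ is the leading coefficient of $b_Q$.

**Theorem 3.1** ([Tur60, Pra83]; see [vdPS97, Chapter 6]). *For every $A\in\mathrm{GL}_r(\mathbb C(x))$ there are $T\in\mathrm{GL}_r(\mathbb K)$, exponents $Q_j$, and nilpotent constant matrices $N_j$ such that*
$$T(x+1)B(x)=A(x)T(x),\qquad B(x)=\bigoplus_jb_{Q_j}(x)(1+1/x)^{N_j}. \tag{3.1}$$

Choose one $p$ that serves for $T$ and all $Q_j$. Adding an element of $2\pi\mathbf i\mathbb Z\,x$ to $Q_j$ leaves $B$ unchanged. Adding an element of $\frac1p\mathbb Z\log x$ is compensated by multiplying some columns of $T$ by a power of $x^{1/p}$. After merging blocks, we may therefore assume that
$$Q_j-Q_{j'}\notin2\pi\mathbf i\mathbb Z\,x+\tfrac1p\mathbb Z\log x\qquad\text{for }j\ne j'. \tag{3.2}$$

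Now let $A$ be the companion matrix of (1.1). The recurrence becomes $Y(n+1)=A(n)Y(n)$, where $Y(n)=(u_n,\dots,u_{n+r-1})^{\mathsf T}$.

**Proposition 3.2.** *The recurrence (1.1) has a basis of solutions of the form*
$$e^{Q_j(n)}\,n^a(\log n)^k\,(1+o(1)),\qquad a\in\tfrac1p\mathbb Z,\quad k\in\mathbb Z_{\ge0},$$
*in which the triples $(j,a,k)$ are pairwise distinct.*

*Proof.* Put $X(x)=\bigoplus_jx^{N_j}$, a matrix of polynomials in $\log x$. For $1\le i\le r$, let $E_i=\exp Q_j$, where $j$ is the block containing the index $i$. Let $T_m$ be obtained from $T$ by dropping the terms of degree below $-m$. In what follows, $C$ denotes constants independent of $m$.

For large $m$ the matrix $T_m$ is invertible, and the degrees of the entries of $T_m^{-1}$ are bounded independently of $m$. By (3.1),
$$T_m(n+1)^{-1}A(n)T_m(n)=B(n)+O(n^{C-m}).$$
Fix $i$, put $g_k=E_k/E_i$, and substitute $Y=E_iT_mXV$. The matrices $X^{\pm1}$ and the ratio $E_i(n)/E_i(n+1)$ grow at most polynomially. So the system becomes
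$$V_k(n+1)=\frac{g_k(n+1)}{g_k(n)}V_k(n)+(RV)_k(n),\qquad R(n)=O(n^{C-m}). \tag{3.3}$$

Given $K>0$, take $m\ge K$ so large that $\sum_nn^K\|R(n)\|$ converges. Each function $x^K|g_k(x)|$ is eventually monotone, since its logarithm is a real combination of $x\log x$, powers of $x$, and $\log x$. For $n\ge n_0$ consider the equations
$$V_k(n)=\sum_{t=n_0}^{n-1}\frac{g_k(n)}{g_k(t+1)}(RV)_k(t)$$
when $x^K|g_k(x)|$ is eventually non-increasing, and
$$V_k(n)=\delta_{ki}-\sum_{t\ge n}\frac{g_k(n)}{g_k(t+1)}(RV)_k(t)$$
otherwise. The index $k=i$ falls under the second case. In both sums, for large $n_0$,
$$\left|\frac{g_k(n)}{g_k(t+1)}\right|\le\frac{(t+1)^K}{n^K}.$$
So for large $n_0$ the right-hand sides define a contraction on bounded vector sequences. Its fixed point solves (3.3), and $V_k(n)=\delta_{ki}+O(n^{-K})$.

As $i$ varies we obtain $r$ solutions $Y$. They are independent, because the determinant of the corresponding vectors $V$ tends to $1$. Let $y_i\in\mathbb K[\log x]$ be the $i$-th entry in the first row of $TX$. The first coordinate of the $i$-th solution, divided by $E_i(n)$, agrees with the formal expansion $y_i$ up to $O(n^{C-K})$.

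The $y_i$ belonging to one block $j$ are linearly independent over $\mathbb C$. Indeed, let $c$ be a constant vector supported on that block, and put $z=TXc$. Then $b_{Q_j}(x)z(x+1)=A(x)z(x)$. As $A$ is a companion matrix, this gives $z_{k+1}(x)=b_{Q_j}(x)z_k(x+1)$ for $k<r$. Thus $z_1=0$ forces $z=0$, and hence $c=0$.

By Gaussian elimination, the span of these $y_i$ has a basis with pairwise distinct leading terms $x^a(\log x)^k$. This basis does not depend on $K$. Choose $K$ with $C-K<a$ for all the resulting $a$, and form the same linear combinations of the actual solutions. ∎

## 4. Regular Subsequences

The directions of the $Q_j$ may generate a group with torsion, and then the leading terms of a solution can cancel on a residue class. On that class we derive a new recurrence and apply Proposition 3.2 afresh. The point is that the new recurrence has no new directions, so the splitting never has to be repeated.

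Let $H$ be the group generated by the directions of the $Q_j$, and let $P$ be the order of its torsion subgroup.

**Lemma 4.1.** *Let $u$ solve (1.1) and let $0\le\ell<P$. Then $v_n=u_{Pn+\ell}$ solves a recurrence of the form (1.1) whose exponents all have their directions in $H^P$.*

*Proof.* Define
$$\tilde A(x)=A(Px+\ell+P-1)\cdots A(Px+\ell),$$
define $\tilde B$ from $B$ in the same way, and put $\tilde T(x)=T(Px+\ell)$. Iterating (3.1) gives $\tilde T(x+1)\tilde B(x)=\tilde A(x)\tilde T(x)$. The $j$-th block of $\tilde B$ is $\tilde c_jx^{P\lambda_j}I$ plus terms of lower degree. Here $\tilde c_j/|\tilde c_j|$ is the $P$-th power of the direction of $Q_j$.

Define row vectors over $\mathbb C(x)$ by
$$w_0=(1,0,\dots,0),\qquad w_{k+1}(x)=w_k(x+1)\tilde A(x).$$
For each $k$ we have $v_{n+k}=w_k(n)Y(Pn+\ell)$ for large $n$. Let $s\le r$ be least such that $w_s$ lies in the span of $w_0,\dots,w_{s-1}$, and let $W$ be the matrix with these $s$ rows. Then $W$ has rank $s$, and
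$$W(x+1)\tilde A(x)=A'(x)W(x)$$
for an $s\times s$ companion matrix $A'$. The left side has rank $s$, so $A'$ is invertible. The sequence $v$ solves the recurrence with companion matrix $A'$.

Apply Theorem 3.1 to $A'$, obtaining $T'$, $B'$ and exponents $Q'_i$. The matrix $Z=(T')^{-1}W\tilde T$ has rank $s$ and satisfies
$$Z(x+1)\tilde B(x)=B'(x)Z(x).$$
Since $Z$ has full row rank, for each block $i$ of $B'$ some block $Z_{ij}$ is non-zero. The matrices $Z_{ij}(x+1)$ and $Z_{ij}(x)$ have the same leading term. Comparing leading terms in block $(i,j)$, we find that the leading term of $b_{Q'_i}$ is $\tilde c_jx^{P\lambda_j}$. Hence the direction of $Q'_i$ lies in $H^P$. ∎

We summarise what has been achieved.

**Theorem 4.2.** *For every real holonomic sequence $u$ there is $P\ge1$ such that each subsequence $\langle u_{Pn+\ell}\rangle$, $0\le\ell<P$, is eventually zero or regular.*

*Proof.* Suppose that $v_n=u_{Pn+\ell}$ is not eventually zero. Expand it in the basis that Proposition 3.2 provides for the recurrence of Lemma 4.1.

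Any two of the functions $|e^{Q'_j(x)}|\,x^a(\log x)^k$ either coincide or have a ratio tending to $0$ or $\infty$. Let $M_n$ be the largest one that occurs with a non-zero coefficient. Keeping the terms of this size gives (2.1), with phases $\operatorname{Im}Q'_j$.

If two retained terms had equivalent phases, then (3.2) would force them to have the same triple $(j,a,k)$, which is excluded. Finally, the directions lie in the torsion-free group $H^P$. ∎

## 5. The Logarithmic Density

Let $v$ be regular, as in (2.1). We first write the dominant sum as a function on a torus.

Let $\mathcal G$ be the additive group generated by the equivalence classes of the $\varphi_j$, and let $\mathcal G_0$ be the subgroup of slow classes. The group $\mathcal G_0$ embeds in $\mathbb R$, so it is free. The quotient $\mathcal G/\mathcal G_0$ is also free. To see this, suppose a non-zero multiple of $\varphi\in\mathcal G$ is slow. Then the $\beta_h$ of $\varphi$ vanish and its direction is a root of unity. By torsion-freeness that direction is $1$, so $\varphi$ is slow.

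Consequently $\mathcal G$ has a basis
$$\psi_1,\dots,\psi_d,\quad\gamma_1\log x,\dots,\gamma_{d'}\log x,$$
where no non-trivial integer combination of the $\psi_i$ is slow, and the $\gamma_i$ are linearly independent over $\mathbb Q$. Either $d$ or $d'$ may be zero. Put
$$z_n=(\psi(n),\gamma\log n)\in\mathbb T^d\times\mathbb T^{d'} .$$
Inequivalent phases give distinct characters of this torus. So there is a non-zero trigonometric polynomial $F$ with
$$v_n=M_n\big(F(z_n)+o(1)\big). \tag{5.1}$$

The distribution of the $z_n$ is governed by the following classical estimate. A far-reaching generalisation is in [Bos94].

**Lemma 5.1.** *If the phase $\varphi$ is not slow, then $\sum_{n\le N}e^{\mathbf i\varphi(n)}=o(N)$. If it is equivalent to $\tau\log x$, the sum is $N^{1+\mathbf i\tau}/(1+\mathbf i\tau)+o(N)$.*

*Proof.* We have $e^{\mathbf i\varphi(n+1)}=e^{\mathbf i\theta}e^{\mathbf i\varphi(n)}+o(1)$. Summing over $n$ proves the claim when $e^{\mathbf i\theta}\ne1$.

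Otherwise we may take $\theta=0$. If $\varphi$ is not slow, then $\varphi'(x)\sim cx^{a-1}$ and $\varphi''(x)=O(x^{a-2})$, with $c\neq0$ and $0<a<1$. The sum differs from $\int_1^Ne^{\mathbf i\varphi}$ by $O(N^a)$, and integration by parts bounds this integral by $O(N^{1-a})$. If $\varphi=\tau\log x$, the sum differs from the integral by $O(\log N)$. ∎

For $y\in\mathbb T^{d'}$, define a probability measure $\nu_y$ on $\mathbb T^d\times\mathbb T^{d'}$ by
$$\int f\,d\nu_y=\int_0^\infty e^{-s}\int_{\mathbb T^d}f(\xi,\,y-s\gamma)\,d\mu(\xi)\,ds .$$
It depends weakly continuously on $y$, and its average over $y$ is $\mu$.

**Lemma 5.2.**

1. *If $N\to\infty$ along a sequence on which $\gamma\log N\to y$, then $\frac1N\sum_{n\le N}\delta_{z_n}\to\nu_y$ weakly.*
2. *For every $y$, non-empty open sets have positive $\nu_y$-measure, and the zero set of a non-zero trigonometric polynomial has $\nu_y$-measure zero.*

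*Proof.* Consider the character indexed by $(m,m')\in\mathbb Z^d\times\mathbb Z^{d'}$. Its integral against $\nu_y$ is $0$ if $m\ne0$, and is $e^{\mathbf im'\cdot y}/(1+\mathbf i\,m'\cdot\gamma)$ if $m=0$. By Lemma 5.1, its averages over the $z_n$ tend to these same values. This proves (1).

By Kronecker's theorem, the map $(\xi,s)\mapsto(\xi,y-s\gamma)$ on $\mathbb R^d\times(0,\infty)$ has dense image. So a non-empty open set pulls back to a non-empty open set. A non-zero trigonometric polynomial pulls back to a non-zero real analytic function, whose zeros have Lebesgue measure zero. This proves (2). ∎

Part (2) holds for every $y$, not merely for almost every $y$. This is what gives an asymptotic formula valid for all $N$.

**Proposition 5.3.** *Let $v$ be regular. Then $F$ is real-valued, and $v_nF(z_n)>0$ outside a null set. The function $\Psi(y)=\nu_y(\{F>0\})$ is continuous, and*
$$d_N(\{n:v_n>0\})=\Psi(\gamma\log N)+o(1). \tag{5.2}$$
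*Either $\Psi$ vanishes identically or it is everywhere positive. If $v$ is linearly regular, its positivity set has natural density $\mu(\{F>0\})$.*

*Proof.* By compactness, every sequence of integers $N\to\infty$ has a subsequence on which $\gamma\log N$ converges to some $y$. It suffices to prove the limit statements along such subsequences.

Since $v$ is real, (5.1) gives $\operatorname{Im}F(z_n)\to0$. Hence $\int|\operatorname{Im}F|\,d\nu_y=0$, and Lemma 5.2(2) shows that $\operatorname{Im}F=0$.

Let $\eta>0$. For large $n$, the inequality $|F(z_n)|>\eta$ implies $v_nF(z_n)>0$. Along the subsequence, the limit superior of the proportion of remaining indices is at most $\nu_y(\{|F|\le\eta\})$. As $\eta\to0$, this tends to $\nu_y(\{F=0\})=0$. So the exceptional set is null.

The boundary of $\{F>0\}$ lies in $\{F=0\}$, which has measure zero for every $\nu_y$. Weak convergence therefore gives both the continuity of $\Psi$ and (5.2). If $F$ is positive somewhere, then $\Psi>0$ everywhere by Lemma 5.2(2); otherwise $\Psi=0$. In the linearly regular case $d'=0$, and the only measure $\nu_y$ is $\mu$. ∎

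*Proof of Theorem 1.3.* Take $P$ from Theorem 4.2. For each regular subsequence let $F_\ell$, $\Psi_\ell$ and $\gamma^{(\ell)}$ be as above. The class $\ell$ contains $N/P+O(1)$ indices up to $N$, and $\Psi_\ell$ is uniformly continuous. So $d_N(S)=\Phi(\log N)+o(1)$, where
$$\Phi(t)=\frac1P\sum_\ell\Psi_\ell\big((t-\log P)\gamma^{(\ell)}\big)$$
and the sum is over the regular subsequences. This function is quasi-periodic. Each summand is zero or has a positive lower bound, so the same holds for $\Phi$.

By partial summation,
$$\sum_{n\in S,\ 1\le n\le N}\frac1n=\int_0^{\log N}\Phi(t)\,dt+o(\log N).$$
Thus the logarithmic density exists and is the mean value of $\Phi$, namely $\frac1P\sum_\ell\mu(\{F_\ell>0\})$. ∎

**Corollary 5.4.** *If $u^1,\dots,u^k$ are real holonomic sequences and $\mathcal X\subseteq\mathbb R^k$ is semialgebraic, then $\{n:(u^1_n,\dots,u^k_n)\in\mathcal X\}$ has a logarithmic density.*

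*Proof.* The set $\mathcal X$ is a finite disjoint union of sign conditions on finitely many polynomials. Polynomials in holonomic sequences are holonomic. Apply Lemma 2.1 and Theorem 1.3. ∎

For instance, the positions at which a given finite sign pattern occurs have a logarithmic density. So do those at which $u_n^2\ge u_{n-1}u_{n+1}$.

## 6. When Does the Natural Density Exist?

A quasi-periodic function with a limit at infinity is constant. So the natural density exists exactly when $\Phi$ is constant. This is certainly the case if every non-zero subsequence is linearly regular, and we now show that this happens for $G$-functions.

### 6.1. Coefficients of $G$-functions

A series $f=\sum u_nz^n$ with algebraic coefficients is a **$G$-function** if it satisfies a linear differential equation over $\overline{\mathbb Q}(z)$ and, for some $C$, both of the following are at most $C^{n+1}$:

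- the absolute values of the conjugates of $u_n$;
- the least common denominator of $u_0,\dots,u_n$.

By the theorem of André, Chudnovsky and Katz, the minimal differential equation of a $G$-function has only regular singular points, including at infinity, and its exponents are rational [And00, §3]. The next lemma is a known consequence [Gar09, FR14].

**Lemma 6.1.** *Let $g=\sum v_nz^n$ be a $G$-function that is not a polynomial. Its radius of convergence $R$ is finite and positive, and*
$$v_n=R^{-n}n^\tau(\log n)^k\Big(\sum_{j=1}^s\kappa_j(R/\rho_j)^n+o(1)\Big).$$
*Here $\tau\in\mathbb Q$, $s\ge1$, the $\kappa_j$ are non-zero, and the $\rho_j$ are distinct singularities of $g$ on $|z|=R$.*

*Proof.* The bound on the coefficients gives $R>0$. An entire solution of an equation that is regular singular at infinity is a polynomial, so $R<\infty$.

There are finitely many singularities $\rho$ on $|z|=R$, and $g$ continues to a larger disc slit radially at these points. Near $\rho$ it has a convergent expansion in terms $(1-z/\rho)^\sigma\log^k(1-z/\rho)$. The exponents $\sigma$ are rational, bounded below and of bounded denominator, and $k$ is bounded.

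We apply singularity analysis [FS09, Chapter VI]. Up to a non-zero constant and terms of lower order, such a term contributes

- $\rho^{-n}n^{-\sigma-1}(\log n)^k$, if $\sigma\notin\mathbb Z_{\ge0}$;
- $\rho^{-n}n^{-\sigma-1}(\log n)^{k-1}$, if $\sigma\in\mathbb Z_{\ge0}$ and $k\ge1$.

The other terms are holomorphic and contribute nothing. Distinct terms at one point $\rho$ thus have distinct orders of growth. Retain the contributions of largest order. ∎

*Proof of Theorem 1.4.* Let $\Sigma$ be the set of non-zero finite singular points of a differential equation for $f$. Let $H$ be generated by the numbers $|\rho|/\rho$ with $\rho\in\Sigma$, and let $P$ be the order of its torsion subgroup. Each series $g_\ell=\sum_nu_{Pn+\ell}z^n$ is a $G$-function, and
$$z^\ell g_\ell(z^P)=\frac1P\sum_{\omega^P=1}\omega^{-\ell}f(\omega z).$$
So $g_\ell$ continues analytically along every path avoiding $0$ and the $P$-th powers of the points of $\Sigma$. Its singularities on its circle of convergence are therefore among those powers.

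If $g_\ell$ is not a polynomial, the numbers $R/\rho_j$ of Lemma 6.1 lie in $H^P$. Hence each subsequence is eventually zero or linearly regular, and Proposition 5.3 applies. ∎

Neither growth condition can be dropped. The sequence $u_n$ of Example 1.2 consists of integers, while $u_n/n!$ is rational and bounded, and the two have the same positivity set.

### 6.2. Computing the Density for Algebraic Series

An algebraic series is specified by a polynomial equation and enough initial terms to identify it. By Eisenstein's theorem it is a $G$-function.

*Proof of Theorem 1.5.* For $\Sigma$ take the non-zero roots of the discriminant and of the leading coefficient of the minimal equation. The series continues along all paths avoiding these points and $0$, which is all that the preceding proof needs. The multiplicative relations among given algebraic numbers are computable [Mas88], so $P$ is computable.

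Resultants give an equation for each $g_\ell$, and by factoring it we can tell whether $g_\ell$ is a polynomial. If it is not, its dominant singularities and its Puiseux expansions there are computable [FS09, §VII.7]. Let $\sigma$ be the least exponent outside $\mathbb Z_{\ge0}$ in these expansions, and let $c_j$ be the coefficient of $(1-z/\rho_j)^\sigma$. Then
$$u_{Pn+\ell}=\frac{R^{-n}n^{-\sigma-1}}{\Gamma(-\sigma)}\Big(\sum_jc_j(R/\rho_j)^n+o(1)\Big).$$
The $c_j$ are algebraic, and the sign of $\Gamma(-\sigma)$ is known. From the relations among the $R/\rho_j$ we therefore obtain $F_\ell$ explicitly, with algebraic coefficients.

It remains to measure $\{F_\ell>0\}$, as is done for LRS in [Kel23]. The zero set of $F_\ell$ has measure zero. So the measure is $0$ exactly when $F_\ell\le0$ everywhere, and $1$ exactly when $F_\ell\ge0$ everywhere. Both conditions are decidable in the theory of real closed fields.

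To approximate the measure, divide the torus into dyadic cubes. Decide for each closed cube whether it lies in $\{F_\ell>0\}$, and whether it lies in $\{F_\ell<0\}$. The two total volumes are lower bounds for the measures of these sets, and their sum tends to $1$ under refinement. Stop when the sum exceeds $1-\epsilon$, and average the results over $\ell$. ∎

**Remark 6.2.** Let $g$ be a $G$-function with rational coefficients and radius of convergence greater than $1$. Let $s_n$ be the partial sums of $g(1)$. The numbers $ns_n^2-1$ are the coefficients of a $G$-function. Their positivity set has density $0$ if $g(1)=0$, and density $1$ otherwise. So extending Theorem 1.5 to $G$-functions would give a zero test for such values, and we know of no such test.

## 7. Prime Races in Function Fields

A prime counting function is a sum of infinitely many layers of decreasing size, each of which is an LRS divided by $n$. The largest layers may cancel on a residue class, and the race is then decided further down. For $\pi_t$ we show that a layer of bounded depth decides almost every untied race. For $\Pi_t$ the dominant part is a holonomic sequence.

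### 7.1. Layers

Let $\mathbb F_q$ be the constant field of $K$. For a class function $t$, put $t_d(g)=t(g^d)$ and
$$\psi_t(m)=\sum_{\deg\mathfrak p\,\mid\,m}\deg\mathfrak p\cdot t\big(\mathrm{Frob}_{\mathfrak p}^{\,m/\deg\mathfrak p}\big),$$
again over unramified primes. In this section $\mu$ is the Möbius function. Expanding the definition and using $\sum_{d\mid k}\mu(d)=\mathbb 1_{k=1}$ gives
$$n\,\pi_t(n)=\sum_{d\mid n}\mu(d)\,\psi_{t_d}(n/d). \tag{7.1}$$

By Weil's theorem, the Artin $L$-functions of $L/K$, with ramified factors removed, are rational functions [Wei48]; see also [Ros02, Chapter 9]. Each inverse zero or pole is $q$ times a root of unity, has modulus $\sqrt q$, or is a root of unity. Expanding $t$ in characters, we get
$$\psi_t(m)=a_t(m)q^m+b_t(m)+c_t(m).$$
Here $a_t$ and $c_t$ are periodic, and $b_t(m)$ is a linear combination of powers $\alpha^m$, with $\alpha$ in a fixed finite set $\mathcal A$ of numbers of modulus $\sqrt q$. Each of the three summands is real.

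The function $t_d$ depends only on $d$ modulo $|G|$. Collect the terms of size $q^{n/e}$ in (7.1) into the **layer**
$$\Lambda_e[t](n)=\mathbb 1_{e\mid n}\,\mu(e)\,a_{t_e}(n/e)\,q^{n/e}+\mathbb 1_{(e/2)\mid n}\,\mu(e/2)\,b_{t_{e/2}}(2n/e),$$
where the second term is omitted for odd $e$. We abbreviate $\Lambda_e[t]$ to $\Lambda_e$. The divisor function is $o(n)$, so
$$\pi_t(n)=\frac1n\sum_{e\le2n}\Lambda_e(n)+o(1),\qquad\Lambda_e(n)=O(q^{n/e}), \tag{7.2}$$
with the second bound uniform in $e$. This has two consequences.

- **(a)** If all layers vanish on a residue class, then $\pi_t$ is eventually zero on it, because its values have bounded denominators.
- **(b)** If the layers with index below $e$ vanish on a class, then $\pi_t(n)=\Lambda_e(n)/n+O(q^{n/(e+1)})$ on that class.

### 7.2. Primes of a Given Degree

Choose an even $P$ divisible by $|G|$, by the periods of all the $a_{t_d}$, and by the order of the torsion subgroup of $\langle\alpha/\sqrt q:\alpha\in\mathcal A\rangle$. Put $P_1=2P^2$.

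Write $e=e_0f$, where $f$ is the largest divisor of $e$ coprime to $P$. The layer $\Lambda_e$ vanishes identically unless $e$ or $e/2$ is squarefree, and in that case $e_0\mid2P$. Moreover $\Lambda_e(n)=0$ unless $f\mid n$, and directly from the definition,
$$\Lambda_{e_0f}[t](fm)=\mu(f)\,\Lambda_{e_0}[t_f](m). \tag{7.3}$$

Call $\Lambda_e$ **active** on a residue class if, as $n$ runs through the class, $q^{-n/e}\Lambda_e(n)$ is a non-zero linear combination of distinct geometric sequences whose ratios have modulus one and generate a torsion-free group. An active layer stays active on subclasses.

Let $e_0\mid2P$ and let $m$ run through a class modulo $P_1$. The divisibility conditions in $\Lambda_{e_0}[t_f](m)$ are then constant, and so is the value of the periodic coefficient. The argument $2m/e_0$ advances by a multiple of $P$. So $\Lambda_{e_0}[t_f]$ is zero or active on the class. By (7.3), $\Lambda_e$ is zero or active on every class modulo a multiple of $P_1f$.

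**Lemma 7.1.** *For every $\epsilon>0$ there is a modulus $P_2$ such that $\pi_t$ is eventually zero or linearly regular on all but a proportion $\epsilon$ of the classes modulo $P_2$.*

*Proof.* Fix a class $a$ modulo $P_1$. If all layers vanish on it, apply (a).

Otherwise some $\Lambda_{e_0f}$ does not vanish identically on it. By (7.3), $\Lambda_{e_0}[t_f]$ is active on the class $af^{-1}$ modulo $P_1$. Let $\ell$ be any prime with $\ell\equiv f\pmod{P_1}$. Then $t_\ell=t_f$, so (7.3) shows that $\Lambda_{e_0\ell}$ is active on the class
$$\{n:n\equiv a\pmod{P_1},\ \ell\mid n\}.$$

Given $D$, put $P_2=P_1\cdot(2PD)!$. Every layer with $e\le2PD$ is zero or active on each class modulo $P_2$. Consider such a class inside $a$ whose members are divisible by a prime $\ell\le D$ with $\ell\equiv f\pmod{P_1}$. Some layer with $e\le2PD$ is active on it. Applying (b) to the least such $e$ shows that $\pi_t$ is linearly regular there.

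The remaining classes inside $a$ have proportion
$$\prod_{\ell\le D,\ \ell\equiv f\ (\mathrm{mod}\ P_1)}\Big(1-\frac1\ell\Big),$$
which tends to zero by Dirichlet's theorem. Choose $D$ large enough for all classes $a$. ∎

By Proposition 5.3, a regular sequence has a null zero set. So the proof also describes the ties: up to a null set, $\{n:\pi_t(n)=0\}$ is the union of the classes modulo $P_1$ on which all layers vanish. In particular, its density is rational.

### 7.3. Primes of Bounded Degree

**Lemma 7.2.** *For some modulus $P_2$, the sequence $\Pi_t$ is eventually zero or linearly regular on every class modulo $P_2$.*

*Proof.* If all layers vanish identically, then $\Pi_t$ is eventually constant by (a), and we are done. Otherwise let $e$ be least with $\Lambda_e\neq0$, and put $R=q^{1/e}>1$. Since $\mathbb 1_{d\mid n}\,\beta^{n/d}=\frac1d\sum_{\omega^d=\beta}\omega^n$, we can write
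$$\Lambda_e(n)=\sum_{j=1}^s\kappa_j\omega_j^n,$$
with $s\ge1$, non-zero $\kappa_j$, and distinct $\omega_j$ of modulus $R$. By (b),
$$\Pi_t(N)=\sum_{h=0}^{N-1}\frac{\Lambda_e(N-h)}{N-h}+O(q^{N/(e+1)}).$$
For $0\le h<N$ we have $(h+1)(N-h)\ge N$, and therefore
$$0\le\frac1{N-h}-\sum_{k<s}\frac{h^k}{N^{k+1}}=\frac{h^s}{N^s(N-h)}\le\frac{h^s(h+1)}{N^{s+1}} .$$
Substituting this, and extending the sums over $h$ to infinity, gives
$$\Pi_t(N)=\sum_{k<s}\frac{J_k(N)}{N^{k+1}}+O\Big(\frac{R^N}{N^{s+1}}\Big),\qquad J_k(N)=\sum_{j=1}^s\kappa_j\omega_j^N\sum_{h\ge0}h^k\omega_j^{-h}. \tag{7.4}$$

For no $N$ do $J_0(N),\dots,J_{s-1}(N)$ all vanish. Indeed, $J_k(N)$ is the value at $z=1$ of $(z\,d/dz)^k$ applied to
$$\sum_{j=1}^s\frac{\kappa_j\omega_j^N}{1-z/\omega_j}.$$
This is a non-zero rational function whose numerator has degree less than $s$, so it cannot vanish to order $s$ at $z=1$.

Let $P_2$ be the order of the torsion subgroup of the group generated by the $\omega_j/R$. On a class modulo $P_2$, take the least $k<s$ for which $J_k$ is not identically zero. Then (7.4) gives $\Pi_t(N)=N^{-k-1}\big(J_k(N)+O(R^N/N)\big)$ on the class. After collecting equal ratios, this is a linearly regular sequence. ∎

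*Proof of Theorem 1.6.* Fix $\epsilon>0$, apply Lemma 7.1 to each $t_i$, and pass to a common modulus. On all but a proportion $k\epsilon$ of the classes, every $\pi_{t_i}$ is eventually zero or linearly regular.

On such a class, Proposition 5.3 shows that each $\pi_{t_i}$ has the sign of a real LRS outside a null set. This LRS is either zero or the dominant sum $F(z_n)$. Products of LRS are LRS, so Lemma 2.1 and the theorem of Bell and Gerhold [BG07, Theorem 1] give the prescribed sign condition a natural density within the class.

The upper and lower densities of the whole set therefore differ by at most $k\epsilon$. Since $\epsilon$ is arbitrary, they are equal. For $\Pi$, use Lemma 7.2 in place of Lemma 7.1. ∎

## References

- [And00] Y. André. Séries Gevrey de type arithmétique, I. *Ann. of Math.* 151 (2000).
- [Bai22] A. Bailleul. Explicit Kronecker–Weyl theorems and applications to prime number races. *Res. Number Theory* 8 (2022). arXiv:2007.05763.
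- [BBY12] J. P. Bell, S. N. Burris, K. Yeats. On the set of zero coefficients of a function satisfying a linear differential equation. *Math. Proc. Cambridge Philos. Soc.* 153 (2012).
- [Béz89] J.-P. Bézivin. Une généralisation du théorème de Skolem–Mahler–Lech. *Quart. J. Math.* 40 (1989).
- [BG07] J. P. Bell, S. Gerhold. On the positivity set of a linear recurrence sequence. *Israel J. Math.* 157 (2007).
- [BJL+26] G. Bates, R. Jesubalan, S. Lee, J. Lu, H. Shim. Ties in function field prime races. arXiv:2603.21005.
- [BL87] Z. Benzaid, D. A. Lutz. Asymptotic representation of solutions of perturbed systems of linear difference equations. *Stud. Appl. Math.* 77 (1987).
- [Bos94] M. Boshernitzan. Uniform distribution and Hardy fields. *J. Anal. Math.* 62 (1994).
- [BT33] G. D. Birkhoff, W. J. Trjitzinsky. Analytic theory of singular difference equations. *Acta Math.* 60 (1933).
- [Cha08] B. Cha. Chebyshev's bias in function fields. *Compos. Math.* 144 (2008).
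- [Dev20] L. Devin. Limiting properties of the distribution of primes in an arbitrarily large number of residue classes. *Canad. Math. Bull.* 63 (2020). arXiv:1909.03975.
- [FR14] S. Fischler, T. Rivoal. On the values of $G$-functions. *Comment. Math. Helv.* 89 (2014).
- [FS09] P. Flajolet, R. Sedgewick. *Analytic Combinatorics.* Cambridge University Press, 2009.
- [Gar09] S. Garoufalidis. $G$-functions and multisum versus holonomic sequences. *Adv. Math.* 220 (2009).
- [Hag26] F. Hagihara. Positivity proofs for third-order holonomic sequences via differences scaled by rational functions. arXiv:2611.10920.
- [HK25] F. Hagihara, A. Kawamura. The ultimate signs of second-order holonomic sequences. ICALP 2025. arXiv:2506.14751.
- [Imm84] G. K. Immink. *Asymptotics of Analytic Difference Equations.* Lecture Notes in Math. 1085, Springer, 1984.
- [Kel23] E. Kelmendi. Computing the density of the positivity set for linear recurrence sequences. *Log. Methods Comput. Sci.* 19(4) (2023).
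- [KP10] M. Kauers, V. Pillwein. When can we detect that a P-finite sequence is positive? ISSAC 2010. arXiv:1005.0600.
- [Li26] Z. Li. Positivity of arbitrary-order P-recursive sequences with a unique dominant root. arXiv:2605.17013.
- [Mas88] D. W. Masser. Linear relations on algebraic groups. In *New Advances in Transcendence Theory*, Cambridge University Press, 1988.
- [Met00] C. Methfessel. On the zeros of recurrence sequences with non-constant coefficients. *Arch. Math.* 74 (2000).
- [NOW21] E. Neumann, J. Ouaknine, J. Worrell. Decision problems for second-order holonomic recurrences. ICALP 2021.
- [Pra83] C. Praagman. The formal classification of linear difference operators. *Indag. Math.* 45 (1983).
- [Ros02] M. Rosen. *Number Theory in Function Fields.* Springer, 2002.
- [RS94] M. Rubinstein, P. Sarnak. Chebyshev's bias. *Experiment. Math.* 3 (1994).
- [Sta80] R. P. Stanley. Differentiably finite power series. *European J. Combin.* 1 (1980).
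- [Tur60] H. L. Turrittin. The formal theory of systems of irregular homogeneous linear difference and differential equations. *Bol. Soc. Mat. Mexicana* 5 (1960).
- [vdPS97] M. van der Put, M. F. Singer. *Galois Theory of Difference Equations.* Lecture Notes in Math. 1666, Springer, 1997.
- [Wei48] A. Weil. *Sur les courbes algébriques et les variétés qui s'en déduisent.* Hermann, 1948.
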